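\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\av}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}

\title{Quantum Watermarking by Entanglement in Secret Bases: Tracing Colluders Beyond the Classical Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present a watermarking scheme in which each of $N$ copies of a message is written in secret bases and stays entangled with its author. From a usable forgery made out of $c$ copies by any quantum operation, the author can identify one of the forgers. With symbols of dimension $d\le\sqrt c$, a message of $O(c^2\ln N/d^2)$ symbols suffices, even when the forgery has any fixed frequency of error below $1/2$. When a fixed positive frequency of error must be tolerated, we prove that this length is optimal, and that every classical or unentangled scheme needs $\Omega(c^2\ln N/d)$ symbols. With single qubits, under the marking assumption, length $\frac32c^2\ln N$ suffices asymptotically. The classical capacity corresponds to $2c^2\ln N$.
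\end{abstract}

\section{Introduction}

Alice sells copies of a message to $N$ customers, one of whom is Bob. She fears that Bob and his friends, at most $c$ people in all, will pool their copies and pass off the result as their own. She therefore wants a watermark with three properties:

\begin{enumerate}
\item Every copy reads exactly as the original does.
\item No processing of $c$ copies removes the watermark while leaving the message usable.
\item Her secret lets her name one of the forgers, and protects everyone else from accusation.
\end{enumerate}

Worley \cite{worley} proposed to rewrite some qubits of a message in a dissimilar basis and to recognize the resulting frequency of error. He observed that his scheme is equivalent to a classical one, and that averaging copies, adding noise and padding can each defeat it. Other quantum work hides data in the errors of a code \cite{gea,shawbrun}, or protects programs and secret shares against computationally bounded attackers \cite{copy,qiao}. We know of no earlier quantum watermark that resists collusion with fewer symbols than a classical one.

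The schemes to beat are thus the classical fingerprinting codes of Boneh and Shaw \cite{bs}. Tardos \cite{tardos} found their optimal order of length, $c^2\ln N$. For an alphabet of $d$ letters and large $c$, the capacity computed by Huang and Moulin \cite{hm} and by Boesten and \v{S}kori\'c \cite{boesten} corresponds to the length
\begin{equation}\label{classical}
(2+o(1))\,\frac{c^2\ln N}{d-1}.
\end{equation}
Decoders for this length are given in \cite{osd,laarhoven}, and codes that tolerate noise in \cite{buv,su}.

Here we present a scheme that replaces $d-1$ in (\ref{classical}) by a quantity of order $d^2$, and for qubits replaces the constant $2$ by $3/2$. It keeps Worley's secret bases, but Alice does not observe the symbols that she marks. She keeps them entangled with systems of her own.

\section{A Quantum Watermarking Scheme}

The message has $n$ symbols of dimension $d$. For each position $t$, Alice independently draws a Haar random unitary $U_t$ and a parameter $x_t$. A parameter $x$ specifies a diagonal density matrix $\lambda_x$, with entries $\lambda_x(\mu)$, and a diagonal projector $P_x$ with $P_x\lambda_x=\lambda_x$. We choose these in Section~\ref{impl}. For every customer she prepares a fresh pair
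\[
\sum_\mu\sqrt{\lambda_{x_t}(\mu)}\;\ket\mu_R\otimes U_t\ket\mu .
\]
She keeps the \emph{reference} $R$ and sends the second half. Her secret consists of the $U_t$, the $x_t$ and the references.

The content of position $t$ is the range $V_t$ of $U_tP_{x_t}U_t^\dagger$. To \emph{read} a symbol is to measure whether it lies in $V_t$, and an \emph{error} occurs if it does not. Genuine copies have no errors and are not disturbed by reading. We consider two formats.

In the \emph{qudit format}, $d\ge4$ is a power of two and $\dim V_t=d/2$. Each symbol holds one bit in a secret basis: half of the basis vectors stand for $0$, half stand for $1$, and $V_t$ is spanned by the correct half. Given $0<\gamma\le1$, a forgery is \emph{usable} if its frequency of error is at most $(1-\gamma)/2$. Pure noise has expected frequency of error $1/2$.

In the \emph{qubit format}, $d=2$. A secret set $\mathcal I$ of positions carries the watermark, and there $V_t=\mathbb C^2$. At the other positions $V_t$ is a line, so all customers receive the same pure qubit. A forgery is \emph{usable} if it has no errors.

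The classical marking assumption, in the form used for (\ref{classical}), says that a forged letter is one that some colluder received. Its quantum form says that a forged symbol lies in every subspace containing all the colluders' symbols at that position. An attack that obeys it gives a usable forgery in either format. Our guarantees therefore hold in particular under the marking assumption, but we allow the colluders to apply any channel to all their symbols together.

\subsection{Verification}

Suppose that Alice comes across a suspect message $Y=Y_1\cdots Y_n$. She reads it, and then performs a measurement that accuses one customer or nobody. For $c\le N$ and $0<\eps\le1/2$, we call the scheme \emph{$(c,\eps)$-secure} if, for every attack,
\begin{enumerate}
\item[(S1)] whatever the size of the coalition (zero included), someone outside it is accused with probability at most $\eps$;
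\item[(S2)] if the coalition has at most $c$ members, the probability that the forgery is usable and nobody is accused is at most $\eps$.
\end{enumerate}
Worley's problem of recognizing one watermarked copy is the case $N=c=1$.

In our scheme Alice first applies $U_t^\dagger$ to $Y_t$. All operators on $Y$ below refer to this frame. For an operator $O$ on one reference and one symbol, put
\[
\Phi_x(O)=\Tr_R\big((\lambda_x\otimes I)O\big).
\]
This map is unital and completely positive. We write $O^{(i)}$ when $O$ uses the reference of customer $i$, and we often omit identity operators.

Alice has a positive definite \emph{weight} $W_x$ on $RY$ that commutes with $I\otimes P_x$ and satisfies
\begin{equation}\label{fair}
\Phi_x(W_x)\le I .
\end{equation}
Put $A_i=\bigotimes_tW_{x_t}^{(i)}$, $\kappa=N/\eps$ and $\Omega=\kappa+\sum_{i=1}^NA_i$. She accuses $i$ on outcome $M_i$ and nobody on outcome $M_0$, where
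\[
M_i=\int_0^\infty(z+\Omega)^{-1}A_i(z+\Omega)^{-1}dz,\qquad M_0=\kappa\Omega^{-1}.
\]
These operators are positive, sum to $I$, and commute with reading. This is the decoder of Beigi and Tomamichel \cite{bt} with an added outcome for abstaining. The use of one reference for each candidate comes from position-based coding \cite{ajw}. For the standard operator inequalities used below, see \cite{bhatia}.

\begin{lemma}\label{sound}
Condition (\ref{fair}) implies (S1).
\end{lemma}

\begin{proof}
Let $B$ be the sum of the $A_i$ outside the coalition, and let $A=\Omega-B\ge\kappa$. The operator $M_i$ is the derivative of the logarithm at $\Omega$ in the direction $A_i$. By operator concavity, the $M_i$ outside the coalition sum to at most $\ln\Omega-\ln A$.

Given the $U_t$ and $x_t$, the outsiders' references are in the states $\lambda_{x_t}$, independently of everything else. So we may apply $\Phi_{x_t}$ to each of them. This fixes $A$ and $\ln A$, and sends $B$ to an operator at most $N$. The operator Jensen inequality and the monotonicity of the logarithm bound the result by $\ln(A+N)-\ln A\le N/\kappa=\eps$.
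\end{proof}

\subsection{Discussion}

The following theorems say how long the message must be. In them $C$ and $c_0$ are absolute constants.

\begin{theorem}\label{qudit}
In the qudit format there is a $(c,\eps)$-secure scheme whenever
\[
n\ge C\left(\frac{c^2}{\gamma^2d^2}+\frac c\gamma+\frac1{\gamma^2}\right)\ln\frac N\eps .
\]
\end{theorem}

\begin{theorem}\label{qubit}
In the qubit format there is a $(c,\eps)$-secure scheme whenever $c\ge c_0$ and
\[
n\ge\tfrac32c^2\big(\ln N+C\ln(1/\eps)\big).
\]
\end{theorem}

For the converse, let Alice choose subspaces $V_t$ of dimension $d/2$ in any way. Let her prepare any joint state of her memory and $N$ copies without errors, and use any measurement after reading. Call such a scheme \emph{unentangled} if, given her classical secret, the state is a product over her memory and the $Nn$ symbols. This covers classical codes over $d$ letters, and schemes that prepare each symbol separately in a secret basis.

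\begin{theorem}\label{lower}
Let $0<\gamma<1$ and $\eps\le1/16$. Every $(c,\eps)$-secure scheme in the qudit format has
\[
n\ge\frac{(1-\gamma)\,c^2}{\gamma^2(d^2-1)}\,\ln\frac{N-c+1}{64c^2\eps}.
\]
For unentangled schemes the same holds with $d-1$ in place of $d^2-1$.
\end{theorem}

Suppose that $c\ge d^2$, $N\ge2c$, $N/\eps\ge(128c^2)^2$, $\eps\le1/16$, and $\gamma$ is bounded away from $1$. Then the optimal length is
\[
\Theta\!\left(\frac{c^2}{\gamma^2d^2}\ln\frac N\eps\right),
\]
and every unentangled scheme is longer by a factor $\Omega(d)$. This factor is exponential in the number of qubits per symbol. Under the marking assumption, Theorem~\ref{qudit} with $\gamma=1$ gains the same factor over (\ref{classical}), and Theorem~\ref{qubit} shows that there is a gain already at $d=2$. A quadratic dependence on dimension also appears in the cost of cloning a mixed state \cite{fanizza,jeon}. That problem asks for a faithful extra copy, whereas our forgers may consume their copies and make errors at almost half of the positions.

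The secrecy of the bases matters, and we give the colluders no access to a reader. In \cite{worley}, Bob observes the whole message in a basis that he knows. If the colluders can do that and publish a classical string, Alice might as well have made the observation herself, and no quantum advantage is possible. Our results concern messages that are distributed and used in quantum form.

\section{Attacks}

\subsection{Averaging}

We treat averaging and all other joint attacks at once. A smaller coalition can be enlarged by members whose copies are ignored, so let the colluders be $1,\dots,c$. There are two difficulties: the attack can entangle different positions, and the operators $A_1,\dots,A_c$ do not commute. We reduce (S2) to an inequality at one position, in which the attack does not appear.

On the space $R_1\cdots R_cY$ of one position, let $\mathcal T$ be the Haar average of conjugation by $\bar U^{\otimes c}\otimes U$. Put
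\[
\Lambda_x=\lambda_x^{\otimes c}\otimes I,\qquad
\av O_x=\mathcal T\big(\Lambda_x^{1/2}O\Lambda_x^{1/2}\big).
\]
For a Hermitian operator $M$ and a real number $\beta$, write $M\preceq\beta$ if $M\le\tau\otimes I_Y$ for some Hermitian $\tau$ with $\Tr\tau\le\beta$. Such bounds can be added and averaged. If a Hermitian $G$ acts only on the references, then $\av G_x\preceq\Tr(\lambda_x^{\otimes c}G)$.

\begin{lemma}\label{complete}
Let $Q$ project onto the usable outcomes of reading. Let $D_x\ge0$ be a linear combination of $P_x$ and $I-P_x$ on $Y$, and suppose that always $\bigotimes_tD_{x_t}\ge\beta_0^nQ$, where $\beta_0>0$. If $0<s\le1$ and
\begin{equation}\label{single}
\E_x\,\av{D_x\,\tfrac1c\textstyle\sum_{i=1}^c(W_x^{(i)})^{-s}}_x\preceq\beta,
\end{equation}
then the probability in (S2) is at most $(N/\eps)^s(\beta/\beta_0)^n$.
\end{lemma}

\begin{proof}
We first show that positive definite operators $B_{it}$ satisfy
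\begin{equation}\label{means}
\Big(\frac1c\sum_i\bigotimes_tB_{it}\Big)^{-1}\le\bigotimes_t\Big(\frac1c\sum_iB_{it}^{-1}\Big).
\end{equation}
The geometric mean $A\#_pB=A^{1/2}(A^{-1/2}BA^{-1/2})^pA^{1/2}$ factors over tensor products. It lies between the harmonic and arithmetic means with weights $1-p$ and $p$. Given $B_1,\dots,B_c$, define $G_1=B_1$ and $G_j=G_{j-1}\#_{1/j}B_j$. By induction, $G_c$ also factors over tensor products, and it lies between the harmonic and arithmetic means of the $B_i$. So the inverse of this mean of the operators $\bigotimes_tB_{it}$ lies between the two sides of (\ref{means}).

Let $\bar A=\frac1c\sum_{i\le c}A_i$. We use in turn $\Omega\ge\kappa+\bar A$, the bound $(1+z)^{-1}\le z^{-s}$, the operator concavity of $z^s$, and (\ref{means}):
\begin{equation}\label{abstain}
M_0\le\kappa^s\bar A^{-s}\le\kappa^s\Big(\frac1c\sum_{i\le c}A_i^s\Big)^{-1}
\le\kappa^s\bigotimes_t\Big(\frac1c\sum_{i\le c}(W_{x_t}^{(i)})^{-s}\Big).
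\end{equation}
Everything here commutes with reading. Hence $QM_0\le\kappa^s\beta_0^{-n}\bigotimes_tO_{x_t}$, where $O_x\ge0$ is the operator inside the brackets in (\ref{single}).

The last step is the product argument familiar from quantum money \cite{mvw}. Let $J\ge0$ be the Choi operator of the attack, so that $\Tr_YJ=I$. Given the $U_t$ and $x_t$, the state of the colluders' references and the forgery is $J$ conjugated by
\[
\bigotimes_t\big((\lambda_{x_t}^{1/2}U_t^{\mathsf T})^{\otimes c}\otimes U_t^\dagger\big).
\]
The positions are drawn independently, so the expectation of $\bigotimes_tO_{x_t}$ is $\Tr(JM^{\otimes n})$ with $M=\E_x\av{O_x}_x$. Since $0\le M\le\tau\otimes I$ with $\Tr\tau\le\beta$, this is at most $(\Tr\tau)^n\le\beta^n$.
\end{proof}

Two identities will let us check (\ref{single}). The first comes from the secret basis. By invariance of the Haar measure, $\mathcal T$ annihilates every commutator with a generator
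\[
K_{\mu\nu}=\kb\mu\nu_Y-\sum_i\kb\nu\mu_{R_i}.
\]
Take the commutator with $\lambda^{\otimes c}\otimes\kb\nu\mu$, and use $[\kb\nu\mu,\lambda]=(\lambda(\mu)-\lambda(\nu))\kb\nu\mu$. When $\lambda(\mu),\lambda(\nu)>0$, this gives
\begin{equation}\label{rotate}
\av{\,\kb\mu\mu_Y-\kb\nu\nu_Y}
=\frac{\lambda(\mu)-\lambda(\nu)}{\sqrt{\lambda(\mu)\lambda(\nu)}}\,
\sum_i\av{\,\kb{\nu\nu}{\mu\mu}^{(i)}} .
\end{equation}
Thus a forgery cannot favor one secret basis vector over another without being correlated with the colluders' references.

The second identity is the product rule that underlies classical fingerprinting arguments \cite{tardos,su}. If $\partial_x\lambda_x=\xi_x\lambda_x$ with $\xi_x$ diagonal, and $O$ is a fixed operator on $Y$, then
\begin{equation}\label{derive}
\partial_x\av O_x=\sum_i\av{(\xi_x\otimes O)^{(i)}}_x .
\end{equation}

\subsection{Noise}

Interleaving the copies and adding noise defeats any scheme that is too short. As in Tardos's lower bound \cite{tardos}, we compare a coalition with the same coalition less one member. The quantity that we bound is the geometric R\'enyi divergence of order two between the two attacks \cite{ff}.

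\begin{proof}[Proof of Theorem~\ref{lower}]
Choose a uniformly random coalition of size $c$ and a uniformly random member $i$. In attack $0$, independently at each position, the coalition forwards a random member's symbol with probability $\gamma$ and otherwise outputs $I/d$. Attack $1$ is the same, except that the symbols of $i$ are replaced by $I/d$. Let $p_0$ and $p_1$ be the probabilities of accusing $i$ under the two attacks.

Under attack $0$, the number of correct symbols is binomial with parameter $p=(1+\gamma)/2$. A binomial variable with $p>1/n$ is at least its mean with probability greater than $1/4$ \cite{gm}, and for $n=1$ this is clear because $p>1/2$. So the forgery is usable with probability at least $1/4$. Attack $1$ is carried out by the other $c-1$ members, and $i$ is uniform outside them. Security therefore gives
\begin{equation}\label{pp}
\E p_0\ge\frac{1/4-2\eps}c\ge\frac1{8c},\qquad \E p_1\le\frac\eps{N-c+1}.
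\end{equation}

Let $J_0$ and $J_1$ be the Choi operators of the attacks at one position, and let $\ket\Gamma=\sum_\mu\ket{\mu\mu}$. Then
\[
J_1\ge\frac{1-\gamma}d,\qquad \Delta:=J_0-J_1=\frac\gamma c\Big(\kb\Gamma\Gamma^{(i)}-\frac1d\Big).
\]
Since $\Tr_Y\Delta=0$ and $\Tr_Y\Delta^2=(\gamma/c)^2(d-1/d)$,
\[
\Tr_Y(J_0J_1^{-1}J_0)=I+\Tr_Y(\Delta J_1^{-1}\Delta)\le1+g,\qquad
g=\frac{\gamma^2(d^2-1)}{(1-\gamma)c^2}.
\]
A purification of the colluders' input can be written as $(B\otimes I)\ket\Gamma^{\otimes cn}$ with $\Tr B^\dagger B=1$. Conjugating Alice's measurement operator by $B$ shows that $p_j=\Tr(J_j^{\otimes n}M)$ for a single operator $0\le M\le B^\dagger B\otimes I_Y$. By the Cauchy--Schwarz inequality,
\[
p_0^2\le p_1\Tr\big((J_0J_1^{-1}J_0)^{\otimes n}M\big)\le p_1e^{gn}.
\]
Averaging and using (\ref{pp}) proves the first bound.

For an unentangled scheme, condition also on the classical secret. The forgeries are then product states, independent of Alice's memory. Repeat the calculation with their factors in place of $J_0$ and $J_1$. Now $\Delta=(\gamma/c)(\rho-I/d)$, where $\rho$ is the symbol sent to $i$. Thus $\Tr\Delta^2\le(\gamma/c)^2(1-1/d)$, which replaces $d^2-1$ by $d-1$ in $g$.
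\end{proof}

\subsection{Padding}

Suppose that the colluders hide their forgery in a longer string. They use one of $K$ alignments from a list known to Alice, such as a list of shifts, and the correctly aligned forgery is usable with probability at least $1-\eps$. Alice skips the reading and replaces each $A_i$ by its average over the alignments.

The proof of Lemma~\ref{sound} is unchanged. The average is at least $1/K$ times the term for the correct alignment, so (\ref{abstain}) holds for that alignment with $K\kappa$ in place of $\kappa$. The attack followed by the correct alignment is a channel, and $M_0\le2QM_0Q+2(I-Q)$. Hence, with $NK$ in place of $N$ in Theorems~\ref{qudit} and~\ref{qubit}, she accuses nobody with probability at most $4\eps$.

\section{Implementation}\label{impl}

It remains to choose $\lambda_x$ and $W_x$ for each format. We build the weight from a Hermitian \emph{score} $S_x$ on $RY$, and write $F_x=\sum_{i\le c}S_x^{(i)}$ for the coalition's total score.

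\subsection{Qudits}

Put $h=d/2$ and $T=c/\gamma$. Let $P_x=P$ project onto $\ket1,\dots,\ket h$, and put $P_\perp=I-P$ and $Z=P-P_\perp$. On $Y$, the observable $Z$ is $1$ for a correct symbol and $-1$ for an error. We want a score of small variance whose total is, on average, nearly as large as $Z$.

\begin{lemma}\label{score}
There are a distribution of $x$, states $\lambda_x$ supported in $P$, and scores $S_x$ commuting with $I\otimes Z$ such that, for an absolute constant $C_1\ge1$,
\begin{gather*}
\Phi_x(S_x)=0,\qquad\Phi_x(S_x^2)\le C_1/h^2,\qquad\|S_x\|\le C_1(1+T/h^2),\\
\E_x\av{Z-F_x}_x\preceq\gamma/4 .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{qudit}]
Put
\[
\alpha=\frac1{32C_1\big(1+T/h^2+1/(c\gamma)\big)},\qquad\eta=\frac\alpha c,
\]
and define
\[
D=I+\eta Z,\qquad W_x=\frac{(I-\alpha S_xD^{-1})^{-1}}{1+\eta\gamma/4}.
\]
Then $\eta\le\gamma/32$, $D\ge1/2$ and $\|\alpha S_xD^{-1}\|\le1/2$. For $|z|\le1/2$ we have $(1-z)^{-1}\le1+z+2z^2$. So $\Phi_x$ sends the numerator of $W_x$ to at most $1+8C_1\alpha^2/h^2\le1+\eta\gamma/4$, which is (\ref{fair}). Moreover,
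\[
D\cdot\frac1c\sum_i(W_x^{(i)})^{-1}=(1+\eta\gamma/4)\big(I+\eta(Z-F_x)\big).
\]
Thus (\ref{single}) holds with $s=1$ and $\beta=e^{\eta\gamma/2}$.

On a usable forgery the values of $Z$ sum to at least $\gamma n$. Since $\ln(1\pm\eta)\ge\pm\eta-\eta^2$, we may take $\beta_0=e^{3\eta\gamma/4}$. Lemma~\ref{complete} bounds the probability in (S2) by $(N/\eps)e^{-n\eta\gamma/4}$. The theorem follows because $4/(\eta\gamma)=128C_1(T+T^2/h^2+1/\gamma^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{score}]
We use a ladder of decreasing eigenvalues. Identity (\ref{rotate}) moves $Z$ down the ladder, and one more score deals with what is left at the bottom.

\medskip\noindent\emph{The ladder.}
For an integer $0\le L\le\log_2h$, split $\{1,\dots,h\}$ into consecutive blocks $B_0,\dots,B_L$ of sizes $k_j=h2^{-j-1}$ for $j<L$ and $k_L=h2^{-L}$. Let $P_j$ project onto block $j$, and let $\ket{\Gamma_j}=\sum_{\mu\in B_j}\ket{\mu\mu}$. Take $\lambda=\sum_j\ell_jP_j$ with $\ell_j=8^{-j}\ell_0$. Normalization gives $\ell_0\le2/h$. Define
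\[
S^*=\frac7{2\sqrt8}\sum_{j<L}\frac{k_0+\dots+k_j}{k_jk_{j+1}}
\big(\kb{\Gamma_j}{\Gamma_{j+1}}+\kb{\Gamma_{j+1}}{\Gamma_j}\big).
\]
Sum (\ref{rotate}) and its adjoint over $\mu\in B_j$ and $\nu\in B_{j+1}$. The total score $F^*$ then satisfies
\begin{equation}\label{ladder}
\av{F^*}=\sum_{j<L}(k_0+\dots+k_j)\av{P_j/k_j-P_{j+1}/k_{j+1}}=\av{Z-Z'},
\end{equation}
where the projectors act on $Y$ and $Z'=2^LP_L-P_\perp$.

In the orthonormal vectors $\ket{\Gamma_j}/\sqrt{k_j}$, the operator $S^*$ is tridiagonal with zero diagonal, and its $(j,j+1)$ entry is at most $2^{j+2}$. Also $\Phi(\kb{\Gamma_j}{\Gamma_{j'}})=\delta_{jj'}\ell_jP_j$ and $\ell_j/k_j\le4^{1-j}/h^2$. Therefore
\begin{equation}\label{size}
\Phi(S^*)=0,\qquad\Phi\big((S^*)^2\big)\le80/h^2,\qquad\|S^*\|\le2^{L+2}.
\end{equation}
Let $L_*$ be the least nonnegative integer with $4^{L_*}\ge4000T/h^2$. We account for $Z'$ in one of two ways.

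\medskip\noindent\emph{Large coalitions: $4^{L_*}>h$.}
Here $T>h^3/16000$. Take $L=\log_2h$, so that $B_L=\{h\}$. We randomize the last eigenvalue in the way that Tardos randomizes a bias. Put
\[
x_+=\ell_L\le2/h^4,\qquad x_-=\min\{x_+,1/(4hT)\}.
\]
Let $\lambda_x$ have entry $x$ at $h$, and elsewhere the entries of $\lambda$ multiplied by $(1-x)/(1-x_+)$. Then (\ref{derive}) holds with $\xi_x=(\kb hh-x)/(x(1-x))$.

Give $x$ the density $w(x)=1/(4\sqrt{xx_+})$ on $[x_-,x_+)$, and put the remaining mass at $x_+$. Let $\omega(x)=\int_{x_-}^xw\le1/2$, and define
\[
S_{x_+}=\frac{S^*}{1-\omega(x_+)},\qquad
S_x=\frac{\xi_x\otimes(Z'-\omega(x)Z)}{w(x)}\quad(x<x_+).
\]
For $x<x_+$ we have $\|\xi_x\|=1/x$, $\Tr\lambda_x\xi_x=0$, $\Tr\lambda_x\xi_x^2\le2/x$ and $\|Z'-\omega Z\|\le h$. Hence $\Phi_x(S_x)=0$, $\Phi_x(S_x^2)\le64/h^2$ and $\|S_x\|\le12\sqrt{T/h}$. Both $\sqrt{T/h}$ and $2^L=h$ are $O(T/h^2)$. Together with (\ref{size}), this proves the first three claims.

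By (\ref{derive}), (\ref{ladder}) and integration by parts,
\begin{align*}
\E_x\av{F_x}_x&=\av{Z-Z'}_{x_+}+\int_{x_-}^{x_+}\big(\partial_x\av{Z'}_x-\omega\,\partial_x\av Z_x\big)dx\\
&=\E_x\av Z_x-\av{Z'}_{x_-}.
\end{align*}
Let $\Pi$ project onto the event that some reference equals $\ket h$. The operator $(I-\Pi)\lambda_{x_-}^{\otimes c}$ is invariant under unitaries of the span of $\ket h,\dots,\ket d$. The operator $Z'$ is supported on this span and has trace zero. Averaging over these unitaries first gives $\av{(I-\Pi)Z'}_{x_-}=0$. So
\[
\av{Z'}_{x_-}\le h\av\Pi_{x_-}\preceq hcx_-\le\gamma/4 .
\]

\medskip\noindent\emph{Small coalitions: $4^{L_*}\le h$.}
Take $L=L_*$ and use $\lambda$ at every position. Write $k=k_L$, $\ell=\ell_L$ and $\zeta=2c\ell/k$. Then $2^L\le k$ and $\zeta\le4c/(4^Lh^2)\le\gamma/1000$. We add a test for entanglement in the last block:
\[
S=S^*+\frac{2^{L+1}}k\big(\kb{\Gamma_L}{\Gamma_L}-\ell\,I\otimes P_L\big).
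\]
The new term has norm at most $2^{L+1}$. The map $\Phi$ sends it to zero, and sends its square to at most $4^{L+1}\ell/k\le16/h^2$. Since $2^L=O(1+\sqrt T/h)$, the first three claims follow from (\ref{size}) and $(A+B)^2\le2A^2+2B^2$. By (\ref{ladder}), $\av{Z-F}=\av O$, where
\[
O=2^L\big((1+\zeta)P_L-2H/k\big)-P_\perp,\qquad H=\sum_i\kb{\Gamma_L}{\Gamma_L}^{(i)}.
\]

Decompose according to the set $A$ of references that lie in $B_L$. Let $\Pi_A$ project the references in $A$ onto $B_L$, and define $H_A$ and $O_A$ by summing over $i\in A$ only. Then
\begin{equation}\label{sectors}
\Lambda^{1/2}O\Lambda^{1/2}=\sum_A\ell^{|A|}\Big(\bigotimes_{i\notin A}(\lambda-\ell P_L)_{R_i}\Big)\otimes\Pi_AO_A .
\end{equation}
Let $\mathcal K$ be the range of $P_L+P_\perp$. Let $\mathcal T'$ be the analogue of $\mathcal T$ for unitaries that act only on $\mathcal K$. It fixes $\lambda-\ell P_L$, and $\mathcal T\mathcal T'=\mathcal T$. Under permutations, the range $(\mathbb C^k)^{\otimes A}$ of $\Pi_A$ splits into isotypic components indexed by Young diagrams. Let $G_A$ project onto those with more than $k/4+1$ rows. We claim that
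\begin{equation}\label{claim}
\mathcal T'(\Pi_AO_A)\le\mathcal T'(\zeta\Pi_A+2^{L+1}G_A).
\end{equation}

The left side is supported on $\mathcal K^{\otimes A}\otimes\mathcal K$. The right side is positive and preserves this space, so we may work there. Put $\ket{\Gamma_\perp}=\sum_{\nu>h}\ket{\nu\nu}$, and let $\mathcal A$ be the span of all vectors $(\ket{\Gamma_L}+\ket{\Gamma_\perp})_{R_iY}\otimes\ket v$ with $i\in A$. The unitaries in $\mathcal T'$ preserve $\mathcal A$. By Schur--Weyl duality, their commutant is spanned by the partial transposes on $Y$ of permutations of the factors. Each of these either permutes the references or has range in $\mathcal A$. So both sides of (\ref{claim}) preserve $\mathcal A$ and, being Hermitian, $\mathcal A^\perp$. We check the two subspaces separately.

If $\phi\in\mathcal A$, then $\Pi_A\phi$ lies in the range of $H_A$, where $O_A=2^L(1+\zeta-2H_A/k)$. The spectrum of $H_A$ is known from port-based teleportation \cite{pbt}, and we derive the part that we need. Let $X_i$ be the sum of the transpositions of $R_i$ with the other references in $A$. On the range of $\Pi_A$,
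\[
(H_A-k-X_i)\,\kb{\Gamma_L}{\Gamma_L}^{(i)}=0 .
\]
Let $\Xi\ne0$ project onto an eigenspace of $H_A$, with eigenvalue $\sigma\ne0$, inside one isotypic component. It commutes with every $X_i$, and $\Xi\kb{\Gamma_L}{\Gamma_L}^{(i)}\ne0$ for some $i$. Hence $\sigma-k$ is an eigenvalue of the Jucys--Murphy element $X_i$ on that component. Such an eigenvalue is the column index minus the row index of a box of the diagram \cite{ov}. With at most $k/4+1$ rows we get $\sigma\ge3k/4$, so $1+\zeta-2\sigma/k\le0$. Thus $O_A\le2^{L+1}G_A$ on the range of $\Pi_AH_A$, which proves (\ref{claim}) on $\mathcal A$.

For $\mathcal A^\perp$, take the commutator of $K_{\mu\nu}$ with $\Pi_A\otimes\kb\nu\mu$, as in (\ref{rotate}). Summing over $\mu\in B_L$ and $\nu>h$ gives
\[
k\,\mathcal T'(\Pi_AZ')=\sum_{i\in A}\mathcal T'\big(\Pi_{A\setminus\{i\}}\kb{\Gamma_\perp}{\Gamma_L}^{(i)}\big).
\]
For $\phi\in\mathcal A^\perp$, the partial inner products on $R_iY$ satisfy $\langle\Gamma_\perp|\phi\rangle=-\langle\Gamma_L|\phi\rangle$. So the right side is nonpositive on $\mathcal A^\perp$. Since $O_A\le(1+\zeta)Z'+\zeta$, this completes the proof of (\ref{claim}).

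From (\ref{sectors}) and (\ref{claim}) we obtain
\[
\av O\preceq\zeta+2^{L+1}p,\qquad p=\sum_A\ell^{|A|}(1-k\ell)^{c-|A|}\Tr G_A,
\]
with the trace taken over the references in $A$. By the Robinson--Schensted--Knuth correspondence \cite{fulton}, $\Tr G_A$ counts the words in $B_L^A$ that have a strictly decreasing subsequence of length $m=\lfloor k/4\rfloor+2$. So $p$ is the probability that $c$ independent letters drawn from $\lambda$ contain such a subsequence within $B_L$. A union bound gives
\[
p\le\binom cm\binom km\ell^m\le\Big(\frac{e^2ck\ell}{m^2}\Big)^m\le(60\zeta)^m\le60\zeta\,2^{-k},
\]
because $m\ge k/4+1$ and $60\zeta\le1/16$. Finally $2^{L+1}\le2k\le2^k$, so $\av O\preceq61\zeta\le\gamma/4$.
\end{proof}

\subsection{Qubits}

A qubit has no room for a ladder, so we use (\ref{rotate}) and (\ref{derive}) at the same positions. To obtain a good constant, we also let the variance of the score depend on the forged symbol.

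\begin{proof}[Proof of Theorem~\ref{qubit}]
The parameter is an angle $\theta\in(0,\pi/2]$. Put $r=\sin\theta$ and $\lambda_\theta=(I+r\sigma_z)/2$, where $\sigma_z=\kb00-\kb11$. Positions with $\theta=\pi/2$ hold message qubits and have $P_\theta=\kb00$. The others form $\mathcal I$ and have $P_\theta=I$. Let $E=\kb11_Y$ and $q(\theta)=\av E_\theta\ge0$.

For $\theta<\pi/2$, identity (\ref{derive}) holds with $\xi=(\sigma_z-r)/\cos\theta$. Given real functions $a,u,b$ of $\theta$, take
\[
S=\xi\otimes(u-2aE)+b\big(\kb{00}{11}+\kb{11}{00}\big).
\]
We have $\Tr\lambda_\theta\xi=0$ and $\Tr\lambda_\theta\xi^2=1$. Hence $\Phi(S)=0$ and
\[
\Phi(S^2)=v+(4a^2-4au-b^2r)E,\qquad v=u^2+b^2(1+r)/2 .
\]
By (\ref{rotate}) and (\ref{derive}),
\[
\av F=u\sum_i\av{\xi^{(i)}}-2aq'+b\cot\theta\,\big(\av I-2q\big).
\]
The first term acts only on the references and has trace zero. Suppose that $y=ra$ satisfies
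\begin{equation}\label{ode}
y'=r(a^2-au)+b\cos\theta .
\end{equation}
After we drop the nonpositive term $-b^2r^2q$, the terms in $q$ and $q'$ form a derivative:
\begin{equation}\label{exact}
r\av{\Phi(S^2)-2F}-4(yq)'\preceq-(2b\cos\theta-rv).
\end{equation}

Let $f=(15+46r-5r^2)/18$, and choose
\[
a=\tan\theta+\tfrac56\cos\theta,\qquad u=\tfrac12\cos\theta,\qquad b=\frac{f\cos\theta}{1+r}.
\]
Then $y'-r(a^2-au)=(15+31r-51r^2+5r^3)/18=(1-r)f$, which is (\ref{ode}). Also
\[
2b\cos\theta-rv=2(1-r)f-\tfrac14r(1-r^2)-\tfrac12r(1-r)f^2 .
\]
The integrals of $r^0,\dots,r^6$ over $0\le\theta\le\pi/2$ are $\frac\pi2,1,\frac\pi4,\frac23,\frac{3\pi}{16},\frac8{15},\frac{5\pi}{32}$. So the integral of $2b\cos\theta-rv$ is
\[
\Big(\frac{103}{27}-\frac{7\pi}{12}\Big)-\frac1{12}-\Big(\frac{2623}{1944}-\frac{5441\pi}{20736}\Big)>1.37>\frac43 .
\]

The function $a$ is unbounded. To correct this, let $\chi=1/(1+\delta y)$ with $\delta>0$, and replace $(a,u,b)$ by $(\chi a,\chi u,\chi^2b)$. Both sides of (\ref{ode}) are multiplied by $\chi^2$, so (\ref{ode}) and (\ref{exact}) still hold. Now $a,u,b$ and $y$ are bounded. By dominated convergence, the new value $g_\delta$ of the integral tends to the old one as $\delta\to0$. Fix $\delta\in(0,1)$ with $(1-\delta)(g_\delta-\delta)>4/3$. Then fix $s\in(0,1]$ with $s\,\Phi(S^2)\le\delta/4$ for all $\theta$. Neither choice depends on $c$.

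Let $\cos\theta_1=c^{-3/4}$. Give $\theta$ the density $(1-\delta)r$ on $(0,\theta_1)$, and put the remaining mass, which is at least $\delta$, at $\pi/2$. At $\pi/2$ take $W=I$ and $D=I-E$. At the other angles take $D=I$ and
\[
W=(I-sG)^{-1/s},\qquad G=\frac Sc-\frac{\Phi(S^2)+\delta}{2c^2}.
\]
Uniformly in $\theta<\theta_1$, we have $\|G\|=O(c^{-1/4})$ and $\Phi(G^2)=\Phi(S^2)/c^2+O(c^{-4})$. For small $|z|$ we have $(1-sz)^{-1/s}\le1+z+(\frac12+s)z^2$. So for large $c$,
\[
\Phi(W)\le I+\frac{s\,\Phi(S^2)-\delta/2}{c^2}+O(c^{-4})\le I,
\]
which is (\ref{fair}). The product of the $D$'s is $Q$, so we take $\beta_0=1$.

The left side of (\ref{single}) is at most
\[
\E_\theta\av I_\theta-\delta q(\pi/2)+\frac{s(1-\delta)}{2c^2}\int_0^{\theta_1}r\av{\Phi(S^2)+\delta-2F}_\theta\,d\theta .
\]
Integrate (\ref{exact}). Since $y(0)=0$, the only boundary term is $4y(\theta_1)q(\theta_1)$, and $0\le y(\theta_1)\le1/\delta$. Separating the all-zero string from the rest of $\lambda_{\theta_1}^{\otimes c}$ gives
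\[
q(\theta_1)-q(\pi/2)\preceq c\,(1-\sin\theta_1)/2\le c^{-1/2}.
\]
The boundary term thus contributes $O(c^{-2})q(\pi/2)$, which is absorbed by $-\delta q(\pi/2)$ for large $c$, and an error $O(c^{-5/2})$. So for large $c$, (\ref{single}) holds with
\[
\beta=1-\frac s{2c^2}\big((1-\delta)(g_\delta-\delta)-o(1)\big)\le1-\frac{2s}{3c^2}.
\]
Lemma~\ref{complete} bounds the probability in (S2) by $(N/\eps)^se^{-2sn/(3c^2)}$. This is at most $\eps$ when $n\ge\frac32c^2\big(\ln N+(1+1/s)\ln(1/\eps)\big)$.
\end{proof}

\section{Conclusion}

A quantum watermark can withstand averaging and noise with fewer symbols than any classical one, provided that its author stays entangled with the copies. The price is a quantum memory of $Nn$ symbols and a joint measurement. We have analyzed a single verification and have not bounded its computational cost. We do not know the best constant for qubits, or whether Theorem~\ref{qudit} remains optimal at $\gamma=1$, where Theorem~\ref{lower} does not apply.

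\end{document}
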